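# Normalized solutions of every mass for the mass-supercritical Schrödinger equation with an arbitrary periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a general periodic potential, positive normalized solutions of the mass-supercritical nonlinear Schrödinger equation on $\mathbb R^N$ were known only for small mass. We prove that for every nonconstant continuous periodic potential, in every dimension, there are infinitely many positive solutions of every mass. No nondegeneracy is assumed.

## 1. Introduction

Throughout, $N\ge1$, $2+\frac4N<p<2^*=\frac{2N}{(N-2)_+}$, and $V\in C(\mathbb R^N)$ is $\mathbb Z^N$-periodic. Given $\mu>0$, we seek $(u,\lambda)\in H^1(\mathbb R^N)\times\mathbb R$ with
$$-\Delta u+Vu+\lambda u=f(u),\qquad u>0,\qquad \int_{\mathbb R^N}u^2=\mu. \tag{$P_\mu$}$$

### Previous results

To our knowledge, the best result for general periodic $V$ is due to He, Ikoma and Ji [HIJ, Theorem 1.4]. For $f$ behaving like $t^{p-1}$ at infinity, they find a mountain pass solution when **$\mu$ is small**. They assume either that $tf(t)\le Ct^{2+4/N}$ near $0$ or that $f(t)/t$ is strictly increasing. For certain $f$ they also find a local minimizer, again for small $\mu$. They reach all masses only when $N\le4$ and the nonlinearity is cut off outside a bounded set.

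Ackermann and Weth [AW] construct $k$-bump solutions of mass $\mu$ from a *fully nondegenerate* solution of mass $\mu/k$. They verify this hypothesis for $-\varepsilon^2\Delta+V$ with small $\varepsilon$, when $V\in C^2$ has a nondegenerate critical point. Liu [Li] treats the Choquard equation under the same kind of hypothesis. Full nondegeneracy fails for every solution if, for example, $N\ge2$ and $V=V(x_1)$.

### New results

Our main theorem concerns the model class of [HIJ], the finite sums
$$f(t)=t^{p-1}+\sum_l a_lt^{p_l-1},\qquad 2<p_l<p,\quad a_l\in\mathbb R. \tag{1}$$

**Theorem 1.** *Let $V$ be nonconstant and let $f$ be as in (1). Then for every $\mu>0$, problem $(P_\mu)$ has infinitely many pairwise noncongruent solutions with $\lambda>-\inf\sigma(-\Delta+V)$.*

*More precisely, there is $\mu_0>0$ such that, for every $k\ge2$ and every $\mu\in(0,k\mu_0)$, there are infinitely many such solutions with $k$ bumps, in the sense of (4) below.*

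Nonconstancy cannot be dropped. If $V$ is constant and $f(t)=t^{p-1}$, then $(P_\mu)$ has exactly one solution up to translation, by [GS, GNN, Kw] and scaling. This gives a complete dichotomy.

**Corollary.** *Let $f(t)=t^{p-1}$. Then $(P_\mu)$ is solvable for every continuous periodic $V$ and every $\mu>0$. Up to congruence, there is one solution if $V$ is constant, and there are infinitely many otherwise.*

The first step of the proof also gives a result for nonlinearities that satisfy only
$$f\in C^1([0,\infty)),\qquad f(0)=f'(0)=0,\qquad \lim_{t\to\infty}f'(t)/t^{p-2}=p-1. \tag{2}$$

**Theorem 2.** *Assume (2).*

*(a) For every $V$ and all small $\mu$, problem $(P_\mu)$ has a solution, whose energy tends to $+\infty$ as $\mu\to0$.*

*(b) If $\max_{\partial D}V<\max_{\overline D}V$ for some bounded open set $D$, the conclusions of Theorem 1 hold.*

Part (a) removes both alternative structural hypotheses of [HIJ], although (2) asks for a limit of $f'(t)/t^{p-2}$ where [HIJ] ask for a lower limit. We do not treat the cut-off problem.

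### Method

As in [AW], we divide the mass among many concentrated bumps. A Lyapunov–Schmidt reduction in the style of [FW] gives a function of their positions (§2). Its critical sets can be degenerate, so the usual gluing arguments do not apply.

We show instead that distant bumps attract (§3; compare [BL]) and that the reduced function is real analytic (§4). Together, these facts prevent gradient trajectories from escaping to infinity. Critical points then exist whenever a certain homology module is not finitely generated (§5). We verify this condition in §§6–7, drawing on ideas about abelian covers [Mi, DF] and valuations [BG].

## 2. The reduction

In this section we assume only (2), and we put $f(t)=0$ for $t<0$.

Let $U_\omega$ be the positive radial $H^1$ solution of $-\Delta U+\omega U=U^{p-1}$. The kernel of the linearization at $U_\omega$ is spanned by the $\partial_lU_\omega$ [Kw]. Put
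$$m=\|U_1\|_2^2,\qquad d=N-\tfrac4{p-2}\in(0,2),\qquad I=[\tfrac12,2].$$
Then $\|U_\omega\|_2^2=m\omega^{-d/2}$.

Given $\mu$ and $k$, define $\varepsilon$ by $\mu=km\varepsilon^d$. The substitution $u(x)=\varepsilon^{-2/(p-2)}v(x/\varepsilon)$, $\lambda=\omega/\varepsilon^2$ turns $(P_\mu)$ into
$$L_\omega v:=(-\Delta+q+\omega)v=f_\varepsilon(v),\qquad v>0,\qquad\|v\|_2^2=km. \tag{3}$$
Here $f_\varepsilon(t)=\varepsilon^{2(p-1)/(p-2)}f(\varepsilon^{-2/(p-2)}t)$, and $q(x)=\varepsilon^2V(\varepsilon x)$ is periodic under $\Gamma=\varepsilon^{-1}\mathbb Z^N$.

We shall solve (3) with $\omega\in I$ for all $\varepsilon<\varepsilon_0$, where $\varepsilon_0$ does not depend on $k$. Thus $\mu_0=m\varepsilon_0^d$. We require $|q|\le\frac14$, which gives $\lambda>\|V\|_\infty\ge-\inf\sigma(-\Delta+V)$.

Let $\gamma(x)=e^{-|x|^2}$ and $Z_z=\nabla\gamma(\cdot-z)$. For $y=(y_1,\dots,y_j)$, define a map from $X_j=H^1\times(\mathbb R^N)^j$ to $X_j^*$ by
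$$\mathcal F(v,\beta)=\Big(L_\omega v-f_\varepsilon(v)-\sum_i\beta_i\cdot Z_{y_i},\ \big(-{\textstyle\int} vZ_{y_i}\big)_i\Big).$$
Its derivative is $\mathcal A[f_\varepsilon'(v)]$, where $\mathcal A[A]$ is the symmetric operator
$$\mathcal A[A](w,b)=\Big(L_\omega w-Aw-\sum_ib_i\cdot Z_{y_i},\ \big(-{\textstyle\int} wZ_{y_i}\big)_i\Big).$$
By (2) and Sobolev's inequality, $D\mathcal F$ is uniformly continuous on bounded sets.

**Lemma 3.** *Given $\eta>0$, there is $\varepsilon_0>0$ such that for every $\varepsilon<\varepsilon_0$ and every $k$ there are $R>2$ and $r,K>0$ with the following property. Let*
$$\mathcal O_j=\{y\in(\mathbb R^N)^j:|y_i-y_l|>R\text{ for }i\ne l\}.$$
*For $j\le k$ and $(y,\omega)\in\mathcal O_j\times I$, the map $\mathcal F$ has a zero $(v_y,\beta_y)$, which is $C^1$ in $(y,\omega)$, is $\Gamma$-equivariant, and satisfies*
$$\Big\|v_y-\sum_iU_\omega(\cdot-y_i)\Big\|_\infty+\max_i|\beta_{y,i}|\le\eta. \tag{4}$$
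*It is the only zero in the ball of radius $r$ about $(\sum_iv_{y_i},\beta_{y_1},\dots,\beta_{y_j})$. Its distance from the centre tends uniformly to $0$ as $\min_{i\ne l}|y_i-y_l|\to\infty$. Every average of $D\mathcal F$ along a segment in this ball has an inverse of norm at most $K$.*

*Proof.* First let $j=1$. In the limit problem, where $q=0$ and $f_0(t)=t_+^{p-1}$, the point $(U_\omega(\cdot-y),0)$ is a zero. The derivative there is Fredholm of index zero.

The matrix $\int\nabla U_\omega\otimes\nabla\gamma$ is a positive multiple of the identity. If $(w,b)$ is in the kernel, testing with $\partial_lU_\omega(\cdot-y)$ therefore gives $b=0$. The constraint then gives $w=0$. So the derivative is invertible.

By (2),
$$|f_\varepsilon'(t)-f_0'(t)|\le o(1)(1+|t|^{p-2})\qquad(\varepsilon\to0).$$
The contraction principle gives a unique zero in a ball of fixed radius, with invertible derivative. This zero converges to $(U_\omega(\cdot-y),0)$, uniformly in $(y,\omega)$.

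Now fix $\varepsilon$ and $j\le k$. The functions $v_z(\cdot+z)$, for $z\in\mathbb R^N$ and $\omega\in I$, form a compact subset of $H^1$. Hence the value of $\mathcal F$ at the stated centre tends to $0$ as the separation tends to infinity.

The derivative at the centre is uniformly bounded below for large separation. Otherwise there are unit vectors $(w_n,b_n)$ whose images tend to $0$ along configurations of diverging separation. Translate the $i$th bump into a fixed period cell and pass to a weak limit. The limit lies in the kernel of the one-bump derivative, so it vanishes. Thus $b_n\to0$, and $w_n\to0$ locally in $L^p$ around each bump. It follows that $f_\varepsilon'(\sum v_{y_i})w_n\to0$ in $H^{-1}$, and then that $w_n\to0$ in $H^1$. This is a contradiction.

By symmetry, the derivative is uniformly invertible. The contraction principle and the implicit function theorem give the zero, and uniqueness gives equivariance. In both limits elliptic regularity bounds the solutions in $C^1$, so convergence in $H^1$ implies uniform convergence. This proves (4). ∎

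Let $F_\varepsilon(t)=\int_0^tf_\varepsilon$ and $\mathcal S(v)=\frac12\langle L_\omega v,v\rangle-\int F_\varepsilon(v)$. Define the reduced functions
$$E_j(y,\omega)=\mathcal S(v_y)-\tfrac12jm\omega.$$
Differentiating the constraints gives
$$\partial_\omega E_j=\tfrac12(\|v_y\|_2^2-jm),\qquad \nabla_{y_i}E_j=\Big(\int v_y\,D^2\gamma(\cdot-y_i)\Big)\beta_{y,i}. \tag{5}$$
For small $\eta$ and large $R$, the matrix in (5) is close to $-\int\nabla U_\omega\otimes\nabla\gamma$, so it is invertible. Hence **every critical point of $E_k$ gives a solution of (3)**, with positivity following from the maximum principle.

By (4), a sequence of critical points with $|y_k-y_1|\to\infty$ gives infinitely many pairwise noncongruent solutions.

As $\varepsilon\to0$ we have, uniformly in $(y,\omega)$,
$$E_1(y,\omega)\to\frac m{2-d}\,\omega^{1-d/2}-\frac{m\omega}2. \tag{6}$$
The limit has a strict positive maximum at $\omega=1$. Moreover, for some function $e_\varepsilon$,
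$$E_1(y,\omega)=e_\varepsilon(\omega)+\tfrac12\varepsilon^2\big(m\omega^{-d/2}V(\varepsilon y)+o(1)\big). \tag{7}$$
To prove (7), replace $q$ by $\tau q$ with $0\le\tau\le1$. At $\tau=0$, uniqueness shows that $E_1$ is independent of $y$. Now integrate $\partial_\tau E_1=\frac12\int qv_y^2$ and use the uniform continuity of $V$.

**Proof of Theorem 2.** (a) Take $k=1$. By periodicity and (6), $E_1$ has an interior maximum on $\mathbb R^N\times I$. The corresponding solution has energy $\varepsilon^{d-2}\max E_1$, which tends to $+\infty$.

(b) By (6) and (7), the maximum of $E_1$ on $\varepsilon^{-1}\overline D\times I$ exceeds its maximum on the boundary. The same then holds for $\sum_iE_1(y_i,\omega)$ on $(\varepsilon^{-1}\overline D)^k\times I$. This sum is the uniform limit of $E_k(y+n,\omega)$ as the entries of $n\in\Gamma^k$ separate. So $E_k$ has local maxima with arbitrarily large separation. ∎

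## 3. Distant bumps attract

From now on $f$ is as in (1). Put
$$\alpha=\min\{1,\,p-2,\,\min_l(p_l-2)\},\qquad\theta=1-\alpha/8.$$
We choose $\varepsilon_0$ so small that the coefficients of the lower powers in $f_\varepsilon$ are at most $\eta$ in absolute value. On bounded intervals, $|f_\varepsilon'(t)|\le C|t|^\alpha$. Call a constant *universal* if it depends only on $N$ and $f$.

Write $L=L_\omega$ and $g_z=L^{-1}\mathbf 1_{B_1(z)}$. Since $\frac14\le q+\omega\le\frac94$, the following hold with universal constants:
$$ce^{-C|x-z|}\le g_z(x)\le Ce^{-c|x-z|},\qquad g_z(x)\le Cg_z(x')\ \text{ if }|x-x'|\le1,$$
$$g_z(x)\le Cg_x(z),\qquad g_y(z)g_z(x)\le Cg_y(x). \tag{8}$$
They follow, in order, from comparison with constant potentials, Harnack's inequality, the symmetry of $L$, and the maximum principle outside $B_1(z)$.

For $s>0$ we have $g_y^{1+s}\le C_s\int g_y(z)^{1+s}\mathbf 1_{B_1(z)}\,dz$. Hence (8) gives
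$$L^{-1}(g_y^{1+s})\le C_sg_y. \tag{9}$$
Gaussian decay gives $|Z_z|+|D^2\gamma(\cdot-z)|\le Cg_z^2$.

For $y\in\mathcal O_j$, put $\Psi=\sum_ig_{y_i}^\theta$. Concavity of $t^\theta$ gives $L\Psi\ge\frac\alpha{32}\Psi$.

Let $A$ be $f_\varepsilon'(v)$, or $f_\varepsilon(v)/v$, or an average of such functions, where $\|v-\sum U_\omega(\cdot-y_i)\|_\infty\le2\eta$. For small $\eta$, the function $A$ is universally bounded, and $|A|\le\alpha/64$ outside balls of universal radius about the $y_i$. Consequently, for $w\in H^1$,
$$|Lw-Aw|\le B\Psi\quad\Longrightarrow\quad |w|\le C(B+\|w\|_\infty)\Psi\le C'(B+\|w\|_2)\Psi. \tag{10}$$
Indeed, local regularity bounds $\|w\|_\infty$. Kato's inequality gives $(L-\frac\alpha{64})|w|\le C(B+\|w\|_\infty)\Psi$, and we compare $|w|$ with a multiple of $\Psi$.

**Lemma 4.** *If $\eta$ is universally small, then $c\sum_ig_{y_i}\le v_y\le C\sum_ig_{y_i}$ with universal $c,C>0$.*

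*Proof.* By (4) and the first bound in (10), $|v_y|\le C\Psi$. Apply Hölder's inequality to $\Psi=\sum g_{y_i}^{1-\alpha/4}g_{y_i}^{\alpha/8}$. Since the $y_i$ are separated, this gives $\Psi^{1+\alpha}\le C\sum g_{y_i}^{1+\alpha/2}$ with universal $C$.

By (9), $L^{-1}|v_y|^{1+\alpha}\le C\sum g_{y_i}$. Hence
$$v_y=L^{-1}\big((v_y)_+^{p-1}\big)+O(\eta)\sum g_{y_i}.$$
This proves the upper bound. The lower bound follows from $(v_y)_+^{p-1}\ge c\sum\mathbf 1_{B_1(y_i)}$. ∎

**Proposition 5.** *Let $\eta$ be universally small and $j<k$. Put*
$$\phi(y,z,\omega)=E_j(y,\omega)+E_1(z,\omega)-E_{j+1}(y,z,\omega).$$
*Uniformly for $(y,\omega)$ in compact subsets of $\mathcal O_j\times I$, we have $\phi\to0$ as $|z|\to\infty$. For large $|z|$,*
$$\phi>0,\qquad|\nabla\phi|\le C_\vartheta\,\phi^\vartheta\quad\text{for every }\vartheta\in(0,1). \tag{11}$$

*Proof.* Write $v_1=v_y$, $v_2=v_z$, $v=v_{(y,z)}$, and $\delta=\sum_{i\le j}g_{y_i}(z)$. Then $\delta\to0$. By (8) and Lemma 4, with universal $C$,
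$$v_1v_2\le C\delta,\qquad\int v_1g_z^{1+\alpha}+\sum_{i\le j}\int v_2g_{y_i}^2\le C\delta. \tag{12}$$
In particular, $\int(v_1v_2)^s=O(\delta^{s'})$ whenever $0<s'<s$.

Put $w=v-v_1-v_2$, $b=\beta_{(y,z)}-(\beta_y,\beta_z)$, and $A=\int_0^1f_\varepsilon'(v_1+v_2+tw)\,dt$. Subtracting the equations gives $\mathcal A[A](w,b)=(h,e)$, where
$$h=f_\varepsilon(v_1+v_2)-f_\varepsilon(v_1)-f_\varepsilon(v_2),\qquad e_i=\int v_2Z_{y_i}\ \ (i\le j),\qquad e_{j+1}=\int v_1Z_z.$$
We have $\sum|e_i|\le C\delta$ with universal $C$, and
$$|h|\le C\min(v_1,v_2)\max(v_1,v_2)^\alpha\le C(v_1v_2)^{(1+\alpha)/2}.$$
The points $(v,\beta_{(y,z)})$ and $(v_1+v_2,\beta_y,\beta_z)$ both lie in the ball of Lemma 3 for $j+1$. Thus $\|\mathcal A[A]^{-1}\|\le K$, and $\|w\|_{H^1}^2=o(\delta)$.

*The sign.* Since $\mathcal S'(v)w=-\sum\beta_{(y,z),i}\cdot e_i$, we have
$$\mathcal S(v)=\mathcal S(v_1+v_2)+O(\eta\delta)+o(\delta).$$
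Also $\langle Lv_1,v_2\rangle=\int f_\varepsilon(v_1)v_2+O(\eta\delta)$, and pointwise
$$F_\varepsilon(v_1+v_2)-F_\varepsilon(v_1)-F_\varepsilon(v_2)=f_\varepsilon(v_1)v_2+f_\varepsilon(v_2)v_1+O\big((v_1v_2)^{1+\alpha/2}\big).$$
Combining these with (12) yields
$$\phi=\int v_2^{p-1}v_1+O(\eta\delta)+o(\delta),$$
with a universal constant in $O(\eta\delta)$. The integral lies between universal positive multiples of $\delta$, by Lemma 4 and (12). Hence $c\delta\le\phi\le C\delta$ for large $|z|$.

*The gradient.* Let $\Psi$ refer to the configuration $(y,z)$. Given $|h'|\le\Psi$ and $|e'|\le1$, solve $\mathcal A[A](w',b')=(h',e')$. By (10), $|w'|\le C\Psi$ and $|b'|\le C$. Symmetry gives
$$\int h'w+e'\cdot b=\int hw'+e\cdot b'=O(\delta),$$
because $|h|\Psi\le Cv_1v_2\max(v_1,v_2)^{7\alpha/8}$.

Thus $b=O(\delta)$, and $\int h'w=O(\delta)$ whenever $|h'|\le C\Psi$. Now (5) and (12) give $\nabla_{y,z}\phi=O(\delta)$ and
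$$\partial_\omega\phi=-\int v_1v_2-\tfrac12\int w(v+v_1+v_2)=O(\delta^\vartheta).\qquad∎$$

We now fix $\eta$, then $\varepsilon<\varepsilon_0$, and then $k$. Constants below may depend on these choices.

## 4. Analyticity

The powers in (1) need not be analytic at $0$, and the decay rate of $v_y$ varies with $\omega$. We therefore need a sharp resolvent bound for complex $\omega$. Its proof follows the Floquet method used for real $\omega$ in [MT].

**Lemma 6.** *Fix $\omega_0\in I$ and let $g=L_{\omega_0}^{-1}\mathbf 1_{B_1(0)}$. For complex $\omega$ near $\omega_0$ there are functions $\Theta_\omega:\mathbb R^N\to\mathbb C$, holomorphic in $\omega$ and real for real $\omega$, such that*
$$\Theta_\omega(0)=0,\qquad|\Theta_\omega(x)-\Theta_\omega(x')|\le C|\omega-\omega_0||x-x'|,$$
*and, for all bounded $h$ supported in a fixed bounded set,*
$$|L_\omega^{-1}h|\le C\|h\|_\infty\,|e^{-\Theta_\omega}|\,g.$$

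*Proof.* After a dilation we may assume $\Gamma=\mathbb Z^N$. We use only that $q$ is continuous and periodic and that $q+\omega_0>0$. For bounded $x$ the estimate follows from a Neumann series, so we consider large $|x|$.

*Step 1: the fibre operators.* On the torus, let $H(\zeta)=-(\nabla-\zeta)^2+q$ for $\zeta\in\mathbb C^N$, with domain $W^{2,N+1}$. For real $\kappa$, the operator $H(\kappa)$ has an algebraically simple principal eigenvalue $-\Lambda(\kappa)$, with positive eigenfunction $e^{s}$. Both depend analytically on $\kappa$. We have $\Lambda(0)<\omega_0$ and $\Lambda(\kappa)\ge|\kappa|^2-\|q\|_\infty$.

Put $\mathcal D=\Delta+2(\nabla s-\kappa)\cdot\nabla$. Differentiating $\Lambda=\Delta s+|\nabla s-\kappa|^2-q$ twice in $\kappa$, in a direction $e\ne0$, gives
$$\Lambda''=\mathcal Ds''+2|\nabla s'-e|^2.$$
If $\Lambda''\le0$, the maximum principle makes $s''$ constant. Then $\nabla s'=e$, which is impossible for periodic $s'$. So $D^2\Lambda>0$.

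We also need the following fact.

(∗) *If $\operatorname{Re}\omega\ge\Lambda(\kappa)$, then $H(\kappa+i\xi)+\omega$ is invertible, unless $\omega=\Lambda(\kappa)$ and $\xi\in2\pi\mathbb Z^N$.*

Indeed, let $\psi\ne0$ be in the kernel and put $w=e^{-i\xi\cdot x-s}\psi$. Then $\mathcal Dw=(\omega-\Lambda)w$, so $\mathcal D|w|^2\ge2|\nabla w|^2$. As $|w|^2$ is periodic, $w$ is constant. This proves (∗).

Set $h_\zeta(x)=\sum_{n\in\mathbb Z^N}e^{\zeta\cdot(x+n)}h(x+n)$. Floquet inversion gives
$$L_\omega^{-1}h(x)=(2\pi)^{-N}\int_{[-\pi,\pi]^N}e^{-\zeta\cdot x}\big[(H(\zeta)+\omega)^{-1}h_\zeta\big](x)\,d\xi,\qquad\zeta=\kappa+i\xi,$$
for $\kappa=0$. The integrand is periodic in $\xi$. By (∗) and Cauchy's theorem, the formula holds whenever $\Lambda(\kappa)<\operatorname{Re}\omega$.

*Step 2: a residue.* Fix a unit vector $e^0$, and let $\kappa^0$ be the point of $\{\Lambda=\omega_0\}$ with outer normal $e^0$. After permuting and reflecting coordinates, $e^0_1>0$. Write $\zeta=(\zeta_1,\zeta')$ and $e=x/|x|$. We consider $(e,\omega)$ near $(e^0,\omega_0)$.

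Near $(\kappa^0,\omega_0)$, the resolvent equals $P(\zeta)/(\omega-\Lambda(\zeta))$ plus a holomorphic term, where $P$ is the eigenprojection. Its poles form a graph $\zeta_1=b(\zeta',\omega)$. The Hessian of $b$ in $\zeta'$ is negative definite at the base point. By (∗), for small $\tau$ these are the only poles, modulo periods, with $\zeta'=(\kappa^0)'+i\xi'$ and $|\operatorname{Re}\zeta_1-\kappa^0_1|\le\tau$.

Start with $\operatorname{Re}\zeta_1=\kappa_1^0-\tau$, and fix a small cube $Q$ centred at $\xi'=0$. For $\xi'\in Q$, move $\operatorname{Re}\zeta_1$ to $\kappa^0_1+\tau$, crossing one pole. For $\xi'\notin Q$, (∗) and compactness allow a move to $\kappa^0_1+\tau'$, for some $\tau'>0$, without crossing a pole. Thus
$$L_\omega^{-1}h(x)=\int_Qe^{-|x|\varphi(\zeta')}a(x,\zeta',\omega)\,d\xi'+O\big(\|h\|_\infty e^{-\kappa^0\cdot x-c|x|}\big), \tag{13}$$
where
$$\varphi=e_1b(\zeta',\omega)+e'\cdot\zeta',\qquad a=(2\pi)^{1-N}\,\frac{P(\zeta)h_\zeta(x)}{\partial_1\Lambda(\zeta)}\Big|_{\zeta_1=b}.$$
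The amplitude $a$ is holomorphic in $(\zeta',\omega)$, periodic in $x$, and $O(\|h\|_\infty)$. If $N=1$, there is no integration in (13).

*Step 3: the saddle point.* The phase $\varphi$ has a nondegenerate critical point near $(\kappa^0)'$, depending analytically on $(e,\omega)$. Call its critical value $\Phi_\omega(e)$.

Translate the contour so that it is centred at this point. At the base parameters, $\operatorname{Re}\varphi\ge\kappa^0\cdot e^0+c|\xi'|^2$ on $Q$. So the boundary terms created by the translation have the same form as the error in (13).

On the new contour, $\operatorname{Re}\varphi\ge\operatorname{Re}\Phi_\omega(e)+c|\xi'|^2$. Since $\Phi_\omega(e)$ is close to $\kappa^0\cdot e$, the errors are negligible, and
$$|L_\omega^{-1}h(x)|\le C\|h\|_\infty|x|^{-(N-1)/2}e^{-|x|\operatorname{Re}\Phi_\omega(e)}.$$

If $\omega=\omega_0$ and $h$ is the indicator of a ball, the critical point is real. The amplitude there is bounded below by a positive constant. Laplace's method then gives
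$$g(x)\ge c|x|^{-(N-1)/2}e^{-|x|\Phi_{\omega_0}(e)}.$$

For real $\omega$, $\Phi_\omega$ is the support function of $\{\Lambda\le\omega\}$. By the identity theorem, the local definitions therefore agree. Cover the unit sphere by finitely many such neighbourhoods, and set $\Theta_\omega(x)=|x|(\Phi_\omega-\Phi_{\omega_0})(x/|x|)$. ∎

**Proposition 7.** *Each $E_j$ is real analytic on $\mathcal O_j\times\operatorname{int}I$.*

*Proof.* Fix $(y^0,\omega_0)$, with solution $v_0$. By Lemma 4 and (8), $cg\le v_0\le Cg$. Put
$$\mathcal T_\omega=v_0^{-1}e^{\Theta_\omega}L_\omega^{-1}.$$
Suppose $|\psi|\le g^{1+\alpha/2}$, and split $\psi$ over the period cells. Lemma 6 and (8) give
$$|\mathcal T_\omega\psi(x)|\le C\sum_{n\in\Gamma}g(n)^{1+\alpha/2}\,\frac{g(x-n)}{g(x)}\,e^{C|\omega-\omega_0||n|}\le C\sum_{n\in\Gamma}g(n)^{\alpha/2}e^{C|\omega-\omega_0||n|}\le C$$
for complex $\omega$ near $\omega_0$.

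Write $v=v_0e^{-\Theta_\omega}(1+h)$, with $h\in C_b(\mathbb R^N;\mathbb C)$ and $\|h\|_\infty<\frac12$. Define its powers by $v^s=v_0^se^{-s\Theta_\omega}(1+h)^s$. For complex $(y,\omega)$ near $(y^0,\omega_0)$, both $f_\varepsilon(v)$ and $Z_{y_i}$ are $O(g^{1+\alpha/2})$. Hence the map
$$(h,\beta,y,\omega)\mapsto\Big(1+h-\mathcal T_\omega\big[f_\varepsilon(v)+\textstyle\sum\beta_i\cdot Z_{y_i}\big],\ \big(\int vZ_{y_i}\big)_i\Big)\in C_b\times\mathbb C^{Nj}$$
is locally bounded. It is holomorphic after evaluation at each $x$, so it is holomorphic.

Consider its derivative in $(h,\beta)$ at the base point. Put $A=f_\varepsilon'(v_0)$. The derivative sends $(h,b)$ to $(\psi,e)$ exactly when $w=v_0(h-\psi)$ satisfies
$$\mathcal A[A](w,b)=\Big(Av_0\psi,\ \big({\textstyle\int} v_0\psi Z_{y_i^0}-e_i\big)_i\Big).$$
This equation has a unique solution in the complexification of $X_j$. By (10), $|w|\le Cg^\theta$, so $|Lw|\le Cg^{\theta+\alpha}$. Since $\theta+\alpha>1$, (9) gives $|w|\le Cg$. Thus $h\in C_b$, and the derivative is invertible.

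The holomorphic implicit function theorem now gives a holomorphic branch of zeros. For real parameters this branch is real, and it agrees with $(v_y,\beta_y)$ by local uniqueness. By (5), $\nabla E_j$ is analytic. ∎

## 5. Gluing without nondegeneracy

Homology has complex coefficients unless stated otherwise. Let $G$ be a discrete group of translations of $\mathbb R^n$. Let $W$ be a $G$-invariant, locally subanalytic $C^2$ function on an invariant open set.

A *critical set* is a nonempty invariant set $S$ of critical points at one level $c$ which is compact modulo $G$ and has a neighbourhood containing no other critical point. Its local homology is the $\mathbb C[G]$-module
$$Q(W,S)=H_*\big(\{W\le c\},\{W\le c\}\setminus S\big).$$
By excision, it depends only on $W$ near $S$. We use three standard facts.

1. *Łojasiewicz inequality* [KP]. Near a critical point of level $c$, we have $|\nabla W|\ge|W-c|^{\vartheta_0}$ for some $\vartheta_0<1$. Where this holds, a gradient arc has length at most $\int|t-c|^{-\vartheta_0}dt$, taken over its range of levels.

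2. *Finite generation.* The module $Q(W,S)$ is finitely generated. This follows by triangulating a compact subanalytic neighbourhood in the quotient [DM], since $\mathbb C[G]$ is Noetherian.

3. *Deformation lemmas* (see [Ch]). Let $D$ be open and invariant, and put $D^t=D\cap\{W\le t\}$. Suppose that descending trajectories from $D^b$ stay in $D$ until they reach level $a$. Suppose also that Palais–Smale sequences in $D\cap W^{-1}[a,b]$ subconverge in $D$ modulo $G$. Then $[a,b]$ contains finitely many critical values, by fact 1. If it contains none, $H_*(D^b,D^a)=0$. If it contains exactly one, lying in $(a,b)$ and with critical set $S$, then $H_*(D^b,D^a)\cong Q(W,S)$. The retractions are given by the flow, whose trajectories converge by fact 1.

**Lemma 8.** *Let $W$ be analytic, with critical set $S$. Let $\mathcal N$ be an invariant neighbourhood of $S$ that is compact modulo $G$. Let $G'\subset G$ be a subgroup, and let $\rho:\mathcal N\to[0,\infty)$ be continuous, $G'$-invariant and proper modulo $G'$.*

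*Let $\phi$ be analytic and $G'$-invariant near $\{\rho\ge R_0\}$. Assume that it satisfies (11) and tends to $0$ as $\rho\to\infty$.*

*Let $\mathfrak q$ be a prime ideal of $\mathbb C[G']$ such that $Q(W,S)_{\mathfrak q}$ is not finitely generated over $\mathbb C[G']_{\mathfrak q}$. Then for every $R_1$, the function $W-\phi$ has a critical set $S'\subset\{\rho>R_1\}$, relative to $G'$, with $Q(W-\phi,S')_{\mathfrak q}\ne0$.*

*Proof.* Assume $W=0$ on $S$. Shrink $\mathcal N$ so that it contains no other critical point and $|\nabla W|\ge|W|^{\vartheta_0}$ on it.

*Step 1: localization.* Take an open invariant neighbourhood $\mathcal N'$ of $S$ with closure in $\operatorname{int}\mathcal N$. Let $D$ be the union of the gradient arcs of $W$ in $\{|W|<2\ell\}$ that meet $\mathcal N'$, including constant arcs. This set is open. For small $\ell$, the length bound gives $\overline D\subset\operatorname{int}\mathcal N$. By fact 3,
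$$Q(W,S)\cong H_*(D^\ell,D^{-\ell}).$$

Choose a cutoff $\psi:\mathcal N\to[0,1]$ that is a piecewise polynomial $C^2$ function of $|\nabla W|^2$. We take $\psi=1$ where $|\nabla W|\le s$ and $\psi=0$ where $|\nabla W|\ge2s$. For small $s$, its support lies in $\mathcal N'\cap\{|W|<\ell/2\}$.

Choose also a nondecreasing piecewise polynomial $C^2$ function $h$ with $h(t)=t$ for $t\le1$ and $h(t)=2$ for $t\ge3$. For small $\tau>0$, put
$$\phi_\tau=\tau h(\phi/\tau)\ \text{ on }\{\rho\ge R_0\},\qquad\phi_\tau=2\tau\ \text{ elsewhere}.$$
The first expression equals $2\tau$ on $\{R_0\le\rho\le R_0+1\}$, so $\phi_\tau$ is $C^2$ and locally subanalytic. Moreover, $0<\phi_\tau\le2\tau$ and $|\nabla\phi_\tau|\le C_\vartheta\phi_\tau^\vartheta$, with constants independent of $\tau$.

Set $J=W-\psi\phi_\tau$, and from now on let $D^t=D\cap\{J\le t\}$. For small $\tau$, the sets $D^{\pm\ell}$ are unchanged. Since $J=W$ off $\operatorname{supp}\psi\subset D$, descending trajectories of $J$ from $D^\ell$ stay in $D$ until they reach level $-\ell$.

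*Step 2: every trajectory falls below level zero.* For small $\tau$, we have $|\nabla J|\ge s/2$ wherever $|\nabla W|\ge s$.

At the remaining points with $J\ge0$, we have $W\ge\phi_\tau>0$. Fix $\vartheta\in(\vartheta_0,1)$. For small $\tau$,
$$|\nabla\phi_\tau|\le C(2\tau)^{\vartheta-\vartheta_0}W^{\vartheta_0}\le\tfrac12W^{\vartheta_0},$$
and so $|\nabla J|\ge\frac12W^{\vartheta_0}$ at these points. Therefore
$$\nabla J\ne0\quad\text{and}\quad|\nabla J|\ge cJ^{\vartheta_0}\qquad\text{on }\overline D\cap\{J\ge0\}. \tag{14}$$

A trajectory remaining forever in $\{J\ge0\}$ would have finite length. It would converge to a critical point, contradicting (14). So the flow, stopped at level $-\ell$, moves each compact subset of $D^\ell$ into $D^b$ for some $b<0$. Hence $Q(W,S)$ is the union of the images of $H_*(D^b,D^{-\ell})$ for $b<0$.

*Step 3: negative levels.* Consider a Palais–Smale sequence for $J$ at a negative level. If $\rho\to\infty$ along it, it is also a Palais–Smale sequence for $W$ in $\mathcal N$ at that level, which is impossible. So it subconverges modulo $G'$ to a point of $\{\psi=1\}\subset D$.

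Thus the critical values in $(-\ell,0)$ form a finite or infinite sequence $b_1<b_2<\cdots$, which can accumulate only at $0$. Let $S_i$ be the corresponding critical sets.

Suppose $Q(J,S_i)_{\mathfrak q}=0$ for all but finitely many $i$. By facts 2 and 3 and the exact sequences of triples, the modules $H_*(D^b,D^{-\ell})_{\mathfrak q}$, for regular $b<0$, are finitely generated and stabilize as $b\uparrow0$. By Step 2, $Q(W,S)_{\mathfrak q}$ is then finitely generated, contrary to hypothesis.

So $Q(J,S_i)_{\mathfrak q}\ne0$ for infinitely many $i$. By (14) and the properness of $\rho$, we have $\min_{S_i}\rho\to\infty$. In particular, $J=W-\phi$ near $S_i$ for large $i$. ∎

## 6. A topological lemma

Let $T=\mathbb R^N/\Gamma$ and $\widehat\Gamma=\operatorname{Hom}(\Gamma,\mathbb C^*)\cong(\mathbb C^*)^N$. We identify characters with rank one local systems on $T$.

**Lemma 9.** *Let $M\subset T\times\mathbb R$ be nonempty, compact and subanalytic, and suppose that its projection to $T$ is not onto. For $k\ge2$, put*
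$$M_k=\{(y_1,\dots,y_k,\omega):(y_i,\omega)\in M\text{ for all }i\}.$$
*Then there is an infinite set $\Xi\subset\widehat\Gamma$ such that*
$$H^*(M_k;\chi_1^{-1}\boxtimes\chi_2\boxtimes\dots\boxtimes\chi_k)\ne0\qquad\text{for all }\chi_1,\dots,\chi_k\in\Xi.$$

*Proof. Step 1.* We show that $H^*(M_2;\chi^{-1}\boxtimes\chi)\ne0$ for infinitely many $\chi$. Suppose not. Let
$$K=\{(y_1,y_2,\omega):(y_1,\omega)\in M,\ y_2\in T\},\qquad\pi(y_1,y_2,\omega)=y_2-y_1.$$
Then $\pi^*\chi=\chi^{-1}\boxtimes\chi$ and $\pi^{-1}(0)\subset M_2\subset K$.

Let $\mathcal R=\mathbb C[\Gamma]=\bigotimes_{i=1}^N\mathbb C[t_i^{\pm1}]$. Let $C_*$ be the finite free chain complex of a triangulation of $(K,M_2)$ with local coefficients $\pi^*\mathcal R$.

Since $\pi:K\to T$ is a trivial bundle, $H_*(K;\pi^*\chi)=0$ for $\chi\ne1$. Our supposition therefore makes $C_*\otimes_{\mathcal R}\mathbb C_\chi$ acyclic for all but finitely many $\chi$. By Nakayama's lemma, $H_*(C_*)$ has finite support, so it is finite dimensional. We claim that it is zero.

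Obtain $\mathcal R_i$ from $\mathcal R=\mathcal R_0$ by replacing the factors $\mathbb C[t_l^{\pm1}]$, for $l\le i$, with $\mathbb C(t_l)/\mathbb C[t_l^{\pm1}]$. There are exact sequences
$$0\to\mathcal R_{i-1}\to\mathcal R_{i-1}\otimes_{\mathbb C[t_i^{\pm1}]}\mathbb C(t_i)\to\mathcal R_i\to0.$$
A nonzero polynomial in $t_i$ annihilates $H_*(C_*)$. So $C_*$ becomes contractible once the nonzero polynomials in $t_i$ are inverted, and homology with the middle coefficients vanishes. The connecting maps therefore compose to an isomorphism
$$H_{*+N}(K,M_2;\pi^*\mathcal R_N)\to H_*(K,M_2;\pi^*\mathcal R). \tag{15}$$

Each connecting map is, up to sign, the cap product with the class of the corresponding extension. Hence (15) is the cap product with $\pi^*\xi$ for some $\xi\in H^N(T;\operatorname{Hom}_{\mathbb C}(\mathcal R_N,\mathcal R))$.

Replace $M_2$ by an open regular neighbourhood, and then excise $M_2$. The resulting pair is mapped by $\pi$ into $T\setminus\{0\}$. That space has the homotopy type of an $(N-1)$-complex, so $\xi$ restricts to zero on it. Thus the isomorphism (15) is zero, which proves the claim.

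It follows that $C_*$ is contractible, so $H_*(K,M_2;\mathbb C)=0$. Projection to $y_2$ maps $H_N(K)$ onto $H_N(T)$, and hence also maps $H_N(M_2)$ onto $H_N(T)$. But this projection of $M_2$ misses a point of $T$. This contradiction completes Step 1.

*Step 2.* Let $\varpi:M\to\mathbb R$ be the projection and put $\mathcal P_\chi=R\varpi_*\chi$. By Hardt's triviality theorem [DM], these complexes are constructible with respect to one finite set $\Sigma\subset\mathbb R$, independent of $\chi$.

A bounded constructible complex on $\mathbb R$ with compact support is a finite direct sum of shifted constant sheaves $\mathbb C_B$ on intervals $B$ [KS, §1]. Here the endpoints lie in $\Sigma$, so only finitely many intervals can occur.

Proper base change and the projection formula give
$$H^*(M_k;\chi_1\boxtimes\dots\boxtimes\chi_k)=H^*(\mathbb R;\mathcal P_{\chi_1}\otimes\dots\otimes\mathcal P_{\chi_k}).$$
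Also $\mathbb C_B\otimes\mathbb C_{B'}=\mathbb C_{B\cap B'}$.

By Step 1 and the pigeonhole principle, there are intervals $B_\pm$ and an infinite set $\Xi$ with two properties:

- $H^*(\mathbb R;\mathbb C_{B_-\cap B_+})\ne0$;
- for every $\chi\in\Xi$, a shift of $\mathbb C_{B_\pm}$ is a summand of $\mathcal P_{\chi^{\pm1}}$.

For $\chi_i\in\Xi$, a shift of $\mathbb C_{B_-\cap B_+}$ is then a summand of $\mathcal P_{\chi_1^{-1}}\otimes\mathcal P_{\chi_2}\otimes\dots\otimes\mathcal P_{\chi_k}$. ∎

## 7. Proof of Theorem 1

We switch on the interaction one bump at a time. For $1\le j\le k$, put
$$W_j(y,\omega)=E_j(y_1,\dots,y_j,\omega)+\sum_{i>j}E_1(y_i,\omega).$$
Thus $W_k=E_k$. The function $W_j$ is analytic and invariant under
$$G_j=\{n\in\Gamma^k:n_1=\dots=n_j\}\cong\Gamma^{k-j+1}.$$

The ring $\mathbb C[G_j]$ is the coordinate ring of $\widehat\Gamma^{k-j+1}$. Restriction of characters to $G_{j+1}$ is the map
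$$(\chi_0,\chi_1,\chi')\mapsto(\chi_0\chi_1,\chi').$$
The *support* of a finitely generated module is the zero set of its annihilator. For $\nu\in\mathbb Z^N$ and $s\in\mathbb C^*$, write $s^\nu=(s^{\nu_1},\dots,s^{\nu_N})\in\widehat\Gamma$.

### The first critical set

Let $M\subset T\times I$ be the set of maximum points of $E_1$. By (6), it lies in $T\times\operatorname{int}I$. By Proposition 7, it is a compact analytic set.

Since $V$ is nonconstant, (7) shows that $M$ contains no point with $V(\varepsilon y)=\min V$, provided $\varepsilon_0$ is small. So Lemma 9 applies. This is the only place where nonconstancy is used.

The maximum set $S_1$ of $W_1$ is the lift of $M_k$. It is a critical set, by the Łojasiewicz inequality. With $X=\mathbb R^{Nk}\times\operatorname{int}I$, we have
$$Q(W_1,S_1)=H_*(X,X\setminus S_1).$$

Suppose a character lies outside the support of this module. Then the localization of the free complex $C_*(X,X\setminus S_1)$ at that character is acyclic, hence contractible. So the correspondingly twisted homology of $(X/G_1,(X/G_1)\setminus M_k)$ vanishes. By Poincaré–Alexander duality, so does the twisted cohomology of $M_k$.

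By Lemma 9, the support therefore contains $\Xi^{-1}\times\Xi^{k-1}$. (The opposite convention for deck transformations only replaces $\Xi$ by $\Xi^{-1}$.) The Zariski closure of the infinite set $\Xi$ contains an irreducible curve $\mathcal C$. Since supports are Zariski closed,
$$\operatorname{supp}Q(W_1,S_1)\supset\mathcal C^{-1}\times\mathcal C^{k-1}.$$

Some coordinate is nonconstant on $\mathcal C$, so it has a pole on the smooth projective model of $\mathcal C$. Hence there are $\nu\in\mathbb Z^N\setminus\{0\}$ and a holomorphic germ $a:(\mathbb C,0)\to\widehat\Gamma$ such that $s^\nu a(s)\in\mathcal C$ for all small $s\ne0$.

### The induction

We prove the following statement for $j=1,\dots,k$.

$(\Pi_j)$ *There are a critical set $S_j$ of $W_j$, relative to $G_j$, and a holomorphic germ $b:(\mathbb C,0)\to\widehat\Gamma$ such that the support of $Q_j=Q(W_j,S_j)$ contains $\{s^{-\nu}b(s)\}\times\mathcal C^{k-j}$ for all small $s\ne0$.*

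We have just proved $(\Pi_1)$, with $b=a^{-1}$. Assume $(\Pi_j)$ for some $j<k$. Let $\mathfrak q\subset\mathbb C[G_{j+1}]$ be the prime ideal of the irreducible variety
$$Y=\{\sigma^{-\nu}a(0)b(0):\sigma\in\mathbb C^*\}\times\mathcal C^{k-j-1}.$$

*Claim: $(Q_j)_{\mathfrak q}$ is not finitely generated over $\mathbb C[G_{j+1}]_{\mathfrak q}$.*

Suppose that it is. Since $\nu\ne0$, there is a Laurent monomial $t\in\mathbb C[G_j]$ in the variable $\chi_1$ such that $|t(s^\nu a(s))|\to\infty$ as $s\to0$.

By the Cayley–Hamilton theorem, a monic polynomial in $t$ annihilates $(Q_j)_{\mathfrak q}$. Since $Q_j$ is finitely generated over $\mathbb C[G_j]$, we can clear denominators to obtain
$$P_0t^n+P_1t^{n-1}+\dots+P_n\in\operatorname{Ann}Q_j,\qquad P_i\in\mathbb C[G_{j+1}],\quad P_0\notin\mathfrak q. \tag{16}$$

Choose a point $\chi^*=(\sigma^{-\nu}a(0)b(0),\chi')\in Y$ with $P_0(\chi^*)\ne0$. By $(\Pi_j)$, the expression (16) vanishes at
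$$\big((\sigma s)^{-\nu}b(\sigma s),\ s^\nu a(s),\ \chi'\big)$$
for all small $s\ne0$. As $s\to0$, the restrictions of these characters to $G_{j+1}$ converge to $\chi^*$, while $|t|\to\infty$. Dividing (16) by $t^n$ and passing to the limit gives $P_0(\chi^*)=0$. This contradiction proves the claim.

Now apply Lemma 8 with
$$W=W_j,\qquad G=G_j,\qquad G'=G_{j+1},\qquad\rho=|y_{j+1}-y_1|,\qquad\phi=W_j-W_{j+1}.$$
Take a neighbourhood of $S_j$ that is compact modulo $G_j$. On it, $(y_1,\dots,y_j,\omega)$ ranges over a compact subset of $\mathcal O_j\times\operatorname{int}I$ modulo $\Gamma$. Hence $\rho$ is proper modulo $G_{j+1}$, and Propositions 5 and 7 supply the hypotheses on $\phi$.

We obtain critical sets $S_{j+1}$ of $W_{j+1}$, with $|y_{j+1}-y_1|$ as large as we wish, such that $Q(W_{j+1},S_{j+1})_{\mathfrak q}\ne0$. The annihilator of this local homology lies in $\mathfrak q$, so its support contains $Y$. This is $(\Pi_{j+1})$, with the constant germ $a(0)b(0)$.

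### Conclusion

The last step of the induction gives critical points of $E_k$ with $|y_k-y_1|$ arbitrarily large. By §2, they give infinitely many pairwise noncongruent $k$-bump solutions of $(P_\mu)$ whenever $0<\mu<k\mu_0$. Every $\mu>0$ satisfies this inequality for all large $k$. ∎
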